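# Wheeled PROP profile of Poisson geometry: a sharp vanishing theorem

Claude

*Autonomous unpublished manuscript*

**0. Introduction.** Merkulov [Me1] identified formal Poisson structures vanishing at the origin with representations of a dg free dioperad $\mathsf{Lie^1Bi}_\infty$. His main result, Theorem 3.2 of [Me1], says that its cohomology is the dioperad $\mathsf{Lie^1Bi}$ of Lie 1-bialgebras. Thus the complex of directed trees without sources and sinks has cohomology only in the degree of the trivalent trees. The same holds for graphs of any genus as long as they contain no *wheels*, that is, directed cycles [MV, V].

Finite dimensional Poisson geometry allows traces, and hence wheels. It was shown in [Me2] that the theorem survives on a subcomplex involving a single trace, but fails for the whole wheeled completion $\mathsf{Lie^1Bi}_\infty^\circlearrowright$, which has an extra class with three wheels. The derivation complexes of this completion have since been related to Kontsevich's graph complexes [AM, F]. We know of no general vanishing theorem for its own cohomology.

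In this paper we extend Theorem 3.2 of [Me1] to all graphs. With $n$ inputs, the dioperad $\mathsf{Lie^1Bi}$ lives in degree $n-1$. We prove that graphs of positive genus contribute nothing below degree $n$, whatever their genus and their wheels, and that this bound is attained in every genus. We do not compute the cohomology in the remaining range.

The closest earlier result is a vanishing theorem for *undirected* graphs, due to Willwacher [W1] without legs and to Chan, Galatius and Payne [CGP, Theorem 1.6] with legs. The directed and undirected complexes are not quasi-isomorphic: the classes in Theorem 1.3(iii) below lie in a degree where the undirected cohomology vanishes.

&nbsp;

**1. Main results.** We work over a field $k$ of characteristic zero.

**1.1. The wheeled completion.** The generators of $\mathsf{Lie^1Bi}_\infty$ are corollas of degree $2-m$ with $m\ge1$ skew-symmetric outputs and $n\ge 1$ symmetric inputs, where $m+n\ge3$. The differential splits a corolla into two in all possible ways. Let $\mathsf W_g(m,n)$ be the complex spanned by all connected graphs of genus (first Betti number) $g$ with $m$ outputs and $n$ inputs that can be glued from these corollas. Leaving units aside,
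$$\mathsf{Lie^1Bi}_\infty^\circlearrowright(m,n)=\bigoplus_{g\ge0}\mathsf W_g(m,n),\qquad m,n\ge0 .$$
A graph with $E$ internal edges has degree $E+2-2g-m$. The top degree is $n+g-1$, that of the trivalent graphs, and the cohomology there is the genus $g$ part of $\mathsf{Lie^1Bi}^\circlearrowright$.

**1.2. Theorem.** *Let $g\ge1$. Then*
$$H^i(\mathsf W_g(m,n))=0\quad\text{unless}\quad n\le i\le n+g-1,$$
*and moreover $H^0(\mathsf W_g(0,0))=0$. In particular, the cohomology of $\mathsf{Lie^1Bi}_\infty^\circlearrowright(m,n)$ in degrees below $n$ is exactly the dioperad component $\mathsf{Lie^1Bi}(m,n)$.*

**1.3. Theorem.** *Both lower bounds are sharp in every genus. More precisely, put $N=m+n$.*

*(i) For every $g\ge1$ and $A>0$, and for all $(m,n)$ with $N$ sufficiently large,*
$$\dim H^n(\mathsf W_g(m,n))\ \ge\ (N-2)!\,(\log N)^A .$$

*(ii) For $g\ge2$ and $N\ge1$, the space $H^n(\mathsf W_g(m,n))$ contains the dual of the top weight part of $H^{4g-4+N}(\mathcal M_{g,N};k)$. This subspace already satisfies the bound in (i).*

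*(iii) $H^1(\mathsf W_g(0,0))\ne0$ for every $g\ge2$.*

Call $\sum_v(\mathrm{val}(v)-3)$ the *defect* of a graph. It is the distance from its degree to the top degree. So the largest defect of a cohomology class of genus $g\ge1$ is exactly $g-1$.

**1.4. Corollary.** *The morphism $\mathsf{Lie^1Bi}_\infty^\circlearrowright\to\mathsf{Lie^1Bi}^\circlearrowright$ is a quasi-isomorphism in genus $g$ if and only if $g\le1$. The wheeled properad $H(\mathsf{Lie^1Bi}_\infty^\circlearrowright)$ needs new generators in every genus $g\ge2$.*

**Proof.** The first claim is immediate. Defects add under gluing. A class of genus $g\ge 2$ glued from classes of genera $g_j<g$ has $\sum g_j\le g$, so its defect is at most $\sum\max(g_j-1,0)\le g-2$. But classes of defect $g-1$ exist. $\Box$

**1.5. Plan of the paper.** Section 2 sets up graph complexes with coefficients and derives two facts about trees from [Me1]. Sections 3 and 4 prove Theorems 1.2 and 1.3. Section 5 treats ordinary Lie bialgebras.

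&nbsp;

**2. Graph complexes with coefficients.** Graphs are finite and connected, have labelled legs, and may have loops and multiple edges. "Edge" means internal edge. Valences count legs and are at least 3 unless stated otherwise. We always assume $2g-2+N>0$.

A graph is *directed* if its edges and legs have directions and every vertex has both an incoming and an outgoing half-edge. Contraction of a non-loop edge preserves this condition. Sections 2 and 3 treat directed and undirected graphs in parallel.

**2.1. Cochains.** A *marking* of a genus $g$ graph $\Gamma$ is an isomorphism $\mu:\mathbb Z^g\to H_1(\Gamma;\mathbb Z)$, that is, a basis $\mu_1,\dots,\mu_g$. For a representation $M$ of $GL_g(\mathbb Z)$ of any dimension, put
$$M(\Gamma)=\big(\{\text{markings of }\Gamma\}\times M\big)\big/\big((\mu\gamma,v)\sim(\mu,\gamma v)\big).$$
A marking gives an isomorphism $\mu_*:M\to M(\Gamma)$. Contraction of a non-loop edge $e$ identifies $M(\Gamma)$ with $M(\Gamma/e)$.

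An *orientation* is an ordering of the edges up to even permutations. Put
$$\partial(\Gamma,e_1\wedge\dots\wedge e_i)=\sum_{e_j\text{ not a loop}}(-1)^{j-1}(\Gamma/e_j,\ e_1\wedge\dots\widehat{e_j}\dots\wedge e_i).$$
An $i$-cochain $\varphi$ assigns an element of $M(\Gamma)$ to each oriented graph $\Gamma$ with $i$ edges. It must be compatible with isomorphisms and change sign with the orientation. The differential is $d\varphi=\varphi\circ\partial$. We write $\mathsf U(g,N;M)$ for the undirected complex and $\mathsf D(g,m,n;M)$ for the directed one.

The signs in $\mathsf{Lie^1Bi}_\infty$ are those of the Schouten bracket, for which outgoing half-edges are odd and everything else is even. Vertex splitting is transposed to edge contraction. Hence the usual pairing of graphs gives
$$H^i(\mathsf W_g(m,n))\cong H^{\,i+2g-2+m}\big(\mathsf D(g,m,n;k)\big).\tag{1}$$

**2.2. Trees.** Let $\mathsf{Tr}(A)$ be the complex of trees with leg set $A$, where $|A|\ge3$. In the directed case the directions of the legs are prescribed. Our input is the following known fact:

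$(*)$ *The cohomology of $\mathsf{Tr}(A)$ is concentrated in degree $|A|-3$.*

For directed trees this is [Me1, Theorem 3.2]. For undirected trees it is the Koszulness of the Lie operad [GK], and the dimension is $(|A|-2)!$.

We need cochains on two more classes of trees, both closed under contraction.

- For $|A|\ge2$ and $\emptyset\ne B\subset A$, the complex $\mathsf P(A,B)$ is built on trees with legs $A$ and a distinguished vertex. This vertex may be bivalent provided it carries no leg from $A\setminus B$.
- For disjoint nonempty sets $S,T$ with $|S|+|T|\ge3$, the complex $\mathsf Y(S,T)$ is built on trees with legs $S\sqcup T$ in which every edge cuts off a subset of $S$ or a subset of $T$.

**2.3. Lemma.** *The cohomology of $\mathsf P(A,B)$ is concentrated in degree $|A|-2$. That of $\mathsf Y(S,T)$ is concentrated in degree $|S|+|T|-3$.*

**Proof.** If $|A|=2$, the only possible tree has no edges. If $|A|\ge3$, forget the distinguished vertex, erasing it if it is bivalent, and filter by the number of edges of the resulting tree $t$. The cochains over $t$ are the compactly supported cellular cochains of $t$ with an open ray attached for each leg in $B$. Their cohomology is $k^B/k$, in degree one, naturally in $t$. So the first page of the spectral sequence is $\mathsf{Tr}(A)\otimes k^B/k$ shifted up by one, and $(*)$ applies.

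If $|S|=1$ or $|T|=1$, then $\mathsf Y(S,T)=\mathsf{Tr}(S\sqcup T)$. Assume $|S|,|T|\ge2$ and pass to the dual chain complexes. A tree in $\mathsf Y(S,T)$ has either an edge separating $S$ from $T$, or a central vertex whose branches each lie in $S$ or in $T$, with at least two of each kind. The chain complex is therefore the cone of the map that contracts the separating edge. In the undirected case this map is bijective, and the cone is acyclic.

In the directed case let $R_S$ be the chain complex of trees with legs $S$ and a distinguished vertex of valence $\ge2$ which is exempt from the condition on incoming and outgoing half-edges. Let $R_S^+$ and $R_S^-$ be the subcomplexes in which this vertex has an incoming, respectively an outgoing, half-edge. The map in question is the surjection
$$(R_S^+\otimes R_T^-)\oplus(R_S^-\otimes R_T^+)\longrightarrow R_S^+\otimes R_T^-+R_S^-\otimes R_T^+\ \subset\ R_S\otimes R_T .$$
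Its kernel is $(R_S^+\cap R_S^-)\otimes(R_T^+\cap R_T^-)$, which is dual to $\mathsf P(S,S)\otimes\mathsf P(T,T)$. So the homology of the cone lies in degree $(|S|-2)+(|T|-2)+1$. $\Box$

&nbsp;

**3. The vanishing theorem.** By (1), Theorem 1.2 is a special case of the following.

**3.1. Theorem.** *Let $g\ge1$, let $M$ be any representation of $GL_g(\mathbb Z)$, and let $\mathsf C$ be $\mathsf U(g,N;M)$ or $\mathsf D(g,m,n;M)$ with $m+n=N$. Then $H^i(\mathsf C)=0$ for $i<2g-2+N$. If $N=0$, then also $H^{2g-2}(\mathsf C)=0$.*

Without wheels one would use the path filtration and the reduced graphs of Kontsevich and Markl–Voronov [MV]. With wheels there are infinitely many directed paths. We therefore apply their method to a second, acyclic direction on the edges, given by the distance from a base point. Such height functions were used by Hatcher and Vogtmann [HV], and acyclic models of graph complexes appear in [W2, Z, AWZ].

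**3.2. Base points.** A *pointed graph* has a distinguished vertex $p$, which may be bivalent provided it carries no leg. Let $\mathsf C_{pt}$ be the corresponding complex. Define $\iota:\mathsf C\to\mathsf C_{pt}$ and $\rho:\mathsf C_{pt}\to\mathsf C$ by
$$(\iota\varphi)(\Gamma,p)=\begin{cases}\varphi(\Gamma)&\text{if }\mathrm{val}(p)\ge3,\\0&\text{if }\mathrm{val}(p)=2,\end{cases}\qquad(\rho\psi)(\Gamma)=\sum_v(\mathrm{val}(v)-2)\,\psi(\Gamma,v).$$
The map $\iota$ commutes with $d$ because the contractions of the two edges at a bivalent $p$ cancel. The map $\rho$, a transfer as in [CGP, Theorem 1.7], commutes with $d$ because $\mathrm{val}-2$ is additive under contraction. We have $\rho\iota=(2g-2+N)\,\mathrm{Id}$. So it suffices to prove Theorem 3.1 for $\mathsf C_{pt}$.

**3.3. Height graphs.** Suppose that each edge of a graph has a chosen upper end and lower end. Let $a(v)$ be the number of half-edges going up from $v$, with all legs counted as going up. Let $b(v)$ be the number going down. Call $v$ a *peak* if $a(v)=0$.

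A *height graph* is such a graph $G$ with a vertex $p$, subject to three conditions:

- there is no ascending cycle;
- $p$ is the only vertex with $b=0$;
- all valences are at least 3, except that peaks may be bivalent, and so may $p$ if it carries no leg.

In the directed case the directions are independent of the up/down structure, and every vertex, bivalent or not, has an incoming and an outgoing half-edge. Erasing the bivalent peaks of $G$ gives its *underlying* pointed graph.

Let $\sigma(G)$ be the open convex cone of functions $h:\mathrm{Vert}(G)\to\mathbb R$ that vanish at $p$ and strictly increase upwards along edges.

Give positive lengths to the edges of a pointed graph $\Gamma$, and let $h$ be the distance from $p$. On each edge, $h$ is monotone or has one interior maximum. Inserting bivalent vertices at these maxima gives a height graph $G$ and a point of $\sigma(G)$.

Conversely, $h\in\sigma(G)$ assigns to each edge the difference of the heights of its ends. Since every vertex has a descending path to $p$, the distance from $p$ for these lengths is $h$. Thus the cones $\sigma(G)$ with underlying graph $\Gamma$ subdivide the orthant $\mathbb R_{>0}^{\mathrm{Edge}(\Gamma)}$.

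A face of $\sigma(G)$ on which no cycle has length zero is $\sigma(G/F)$ for a forest $F$, so these subdivisions are compatible with contractions. The facets of this kind are the $\sigma(G/e)$ for which $e$ is the only ascending path between its ends. We call such an edge *contractible*.

Let $\mathsf C_h$ be the cellular cochain complex of the subdivision. Its cochains assign elements of $M(G)$ to the oriented cones $\sigma(G)$, in degree $|\mathrm{Vert}(G)|-1$. Its differential is the sum over contractible edges.

Summation over the top dimensional cones of each orthant is a morphism $\mathsf C_h\to\mathsf C_{pt}$. Filter both sides by the number of edges of $\Gamma$. On the graded piece of $\Gamma$, the morphism integrates compactly supported cellular cochains over the subdivided open orthant. This is a quasi-isomorphism, and it remains one after tensoring with $M(\Gamma)$ and taking invariants of the finite group $\mathrm{Aut}\,\Gamma$. Hence $H(\mathsf C_h)\cong H(\mathsf C_{pt})$.

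Call an edge with lower end $v$ and upper end $u$ *soft* if $b(u)=1$ or $a(v)=1$, and *rigid* otherwise. Let $s(G)$ be the number of peaks. Let $\pi(G)$ be the number of ascending paths that start at $p$ and end at a peak or with a leg.

**3.4. Lemma.** *(i) A soft edge is contractible. Its contraction preserves $s$, $\pi$, and the softness or rigidity of every other edge.*

*(ii) Contraction of a contractible rigid edge either lowers $s$, or preserves $s$ and raises $\pi$.*

**Proof.** Let $e$ go up from $v$ to $u$, and let $w$ be the merged vertex.

(i) Every ascending path from $v$ to $u$ contains $e$, and so equals $e$.

Suppose $b(u)=1$. Then $a(u)\ge2$ by the valence condition, so $a(w)\ge2$ and $b(w)=b(v)$. Every other edge going up from $u$ or $v$ already had $a\ge2$ at its lower end. So no edge changes type. None of $u,v,w$ is a peak.

Suppose $a(v)=1$. Then $b(v)\ge2$, so $b(w)\ge2$ and $a(w)=a(u)$. By the symmetric argument no edge changes type, and $w$ is a peak exactly when $u$ is.

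In both cases each path counted by $\pi(G/e)$ lifts uniquely to $G$.

(ii) Since $a(v)\ge2$, neither $v$ nor $w$ is a peak. If $u$ is a peak, then $s$ drops. Otherwise $s$ is unchanged and the paths of $G$ inject into those of $G/e$. There is a path in $G/e$ that enters $w$ along another lower edge of $u$ and leaves along another upper half-edge of $v$. It does not come from $G$. $\Box$

**3.5. Proof of Theorem 3.1.** Filter $\mathsf C_h$ by the pair $(s,-\pi)$, ordered lexicographically. The filtration is finite, and by Lemma 3.4 the associated graded differential involves exactly the soft edges.

Contracting all soft edges of $G$, one at a time, gives a height graph $R$ with only rigid edges. The graded complex is a direct sum over such graphs $R$. Each vertex $x$ of $R$ is the image of a tree $G_x$ of soft edges. The legs of this tree are the upper half-edges $S_x$ and the lower half-edges $T_x$ of $x$.

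To undo a soft contraction, one moves at least two upper half-edges of a vertex to a new vertex above it, or at least two lower half-edges to a new vertex below it. By induction, $G_x$ is a tree of the following complex $\mathsf K_x$.

- If $S_x$ and $T_x$ are nonempty, then $\mathsf K_x=\mathsf Y(S_x,T_x)$. An edge cutting off a subset of $S_x$ has that subset above it. An edge cutting off a subset of $T_x$ has that subset below it.
- If $x$ is a peak, then $\mathsf K_x=\mathsf P(T_x,T_x)$. The distinguished vertex is the peak of $G_x$, and all edges descend away from it.
- If $x=p$, then $\mathsf K_x=\mathsf P(S_p,B)$, where $B$ is the set of edges of $R$ at $p$. All edges ascend away from $p$. The set $B$ is nonempty because $g\ge1$.

Conversely, substitute arbitrary trees of these types into the vertices of $R$. The result is a height graph. Its new edges are soft, and its old edges are rigid by Lemma 3.4(i). The conditions on directions are local, so the trees can be chosen independently.

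The lengths of the soft edges define a surjection from the linear span of $\sigma(G)$, with kernel the span of $\sigma(R)$. So an orientation of $\sigma(G)$ amounts to an orientation of $\sigma(R)$ and an ordering of the soft edges, compatibly with soft facets. The summand of $R$ is therefore
$$\Big(M(R)\otimes\mathrm{or}\,\sigma(R)\otimes\bigotimes_x\mathsf K_x\Big)^{\mathrm{Aut}\,R},$$
shifted up by $|\mathrm{Vert}(R)|-1$.

There are $s(R)+1$ factors of type $\mathsf P$. By Lemma 2.3 the cohomology of the summand lies in degree
$$|\mathrm{Vert}(R)|-1+\sum_x(\mathrm{val}(x)-3)+s(R)+1\ =\ 2g-2+N+s(R).$$
This is at least $2g-2+N$. If $N=0$, a highest vertex is a peak, so $s(R)\ge1$. $\Box$

&nbsp;

**4. Classes in the lowest degree.** We first show that undirected classes of the lowest degree survive in the directed complex.

**4.1. Proposition.** *Let $g\ge1$, $N=m+n\ge1$ and $q=2g-2+N$. Forgetting directions induces an injection*
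$$H^q(\mathsf U(g,N;M))\hookrightarrow H^q(\mathsf D(g,m,n;M)).$$

**Proof.** We give a rule that directs every marked graph $(\Gamma,\mu)$. Choose real numbers $t_1,\dots,t_g,y_1,\dots,y_N$ linearly independent over $\mathbb Q$, with $y_i>0$ for the inputs and $y_i<0$ for the outputs.

The real cycle $\sum t_j\mu_j$ is nonzero on every edge that is not a bridge. Direct these edges along it.

To a side $X$ of a bridge assign the weight
$$w(X)=\sum_{\text{legs }i\text{ of }X}y_i-\frac{g(X)}g\sum_{i=1}^Ny_i .$$
The two sides have opposite weights. These vanish only if one side has neither legs nor genus, which the valence condition forbids. Direct the bridge away from its positive side.

A vertex on a cycle has incoming and outgoing half-edges, by conservation of flow. At any other vertex the weights of the branches are nonzero and add up to zero, leg $i$ having weight $y_i$. So both directions occur there too. The rule commutes with isomorphisms and contractions.

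Let $\tilde M$ be the representation for which $\tilde M(\Gamma)$ is the space of all functions from markings of $\Gamma$ to $M(\Gamma)$. The constant functions give an inclusion $M\subset\tilde M$. Our rule defines a morphism $\mathsf D(g,m,n;M)\to\mathsf U(g,N;\tilde M)$, whose composition with the map of the proposition is induced by this inclusion. The composition is injective on $H^q$, since $H^{q-1}(\mathsf U(g,N;\tilde M/M))=0$ by Theorem 3.1. $\Box$

**4.2. Loop trees.** Let $T$ be a tree on the vertices $1,\dots,g$, with arbitrary valences and with an arrow on each edge. Attaching a loop $l_v$ at each vertex gives a *loop tree* $T^\circ$, which has $2g-1$ edges.

Choose a vertex $r$, let $e_v$ be the edge leading from $v$ towards $r$, and put
$$o(T)=(-1)^{\#\{\text{arrows pointing away from }r\}}\ \bigwedge_{v\ne r}(l_v\wedge e_v)\wedge l_r .$$
Moving $r$ to a neighbour changes the sign of both factors, so $o(T)$ does not depend on $r$. Reversing one arrow changes its sign.

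For a function $\lambda$ on the total orders of $\{1,\dots,g\}$, let $f_\lambda(T)$ be the sum of $\lambda$ over the orders *compatible* with $T$, namely those in which every arrow goes forward.

Consider a cochain $\varphi$ supported on loop trees, with $\varphi(T^\circ,o(T))=f_\lambda(T)$. A graph with a one-edge contraction onto a loop tree is of one of two kinds.

(a) One loop has been opened into a cycle of two edges. Only these two edges contract to loop trees. The two results are isomorphic, both in the directed and in the marked setting, and have opposite orientations. So $d\varphi$ vanishes on such a graph.

(b) The graph is a tree $\hat T$ with loops at all vertices but one, say $u$. Only the edges $e_1,\dots,e_j$ at $u$ contract to loop trees. Put $\epsilon_i=1$ if $e_i$ points to $u$, and $\epsilon_i=-1$ otherwise. Let $T_i$ be the branch beyond $e_i$, and orient the graph by $\bigwedge_i(o(T_i)\wedge e_i)$. Contraction of $e_i$ gives the orientation $-(\prod_{i'\ne i}\epsilon_{i'})\,o(\hat T/e_i)$. So $d\varphi$ takes the value
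$$\pm\sum_i\epsilon_i\,f_\lambda(\hat T/e_i).\tag{2}$$

**4.2.1. Lemma.** *The sum (2) vanishes if both signs $\epsilon_i$ occur. It also vanishes if all $\epsilon_i=1$, $j\ge2$, and $\lambda$ is the coefficient function of a multilinear Lie polynomial in $x_1,\dots,x_g$.*

**Proof.** Let $I$ and $O$ be the sets of neighbours of $u$ with $\epsilon_i=1$ and $\epsilon_i=-1$. Let $\Omega$ be the set of orders compatible with all branches $T_i$ in which $I$ precedes $O$.

If $e_i$ joins $u$ to $v\in I$, the orders compatible with $\hat T/e_i$ are the elements of $\Omega$ in which $v$ is the last element of $I$. If $v\in O$, they are those in which $v$ is the first element of $O$. Hence the sum over $I$ and the sum over $O$, when nonempty, both equal $\sum_\Omega\lambda$. This proves the first claim.

In the second case $\Omega$ is a disjoint union of sets of all shuffles of $j\ge2$ nonempty words. Lie polynomials are orthogonal to such shuffle sums [R]. $\Box$

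**4.3. Proof of Theorem 1.3(iii).** Take $\lambda=1$, so that $f_\lambda(T)$ counts the orders compatible with $T$. This number is invariant under isomorphisms. It defines a cochain $\varphi\in\mathsf D(g,0,0;k)$ of degree $2g-1$, with the arrows as directions. By Lemma 4.2.1, $\varphi$ is a cocycle.

Fix a tree on $g$ vertices, and let $z$ be the sum of $(T^\circ,o(T))$ over all $2^{g-1}$ choices of arrows on it. Two choices differing only at $e$ have the same contraction along $e$ and opposite orientations. So $\partial z=0$. Every total order is compatible with exactly one choice of arrows, so $\varphi(z)=g!\ne0$. By (1), $\varphi$ gives a nonzero class in $H^1(\mathsf W_g(0,0))$. $\Box$

For $g=3$ this cocycle consists of three graphs with three wheels each; compare [Me2, §4.2.4].

**4.4. A cocycle on marked graphs.** Now consider undirected marked graphs of genus $g\ge1$ with one leg. Let $\lambda$ be the coefficient function of $[\dots[[x_1,x_2],x_3],\dots,x_g]$.

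Define a scalar cochain $\Phi$ as follows. On a loop tree with a leg and with marking $\mu_i=\pm l_i$, point all arrows towards the leg and put $\Phi(T^\circ,o(T))=f_\lambda(T)$. On all other marked graphs put $\Phi=0$. By (a) and Lemma 4.2.1, $\Phi$ is a cocycle. The second part of the lemma covers the case where $u$ carries the leg.

**4.4.1. Proposition.** *There is a finite cycle $z$ of marked graphs with $\Phi(z)=\pm1$.*

**Proof.** The construction is modelled on the polygon elements in bar complexes of Gangl, Goncharov and Levin [GGL].

Place the points $0,1,\dots,g$ in this order on a circle. A *diagram* is a set of non-crossing chords connecting all of them. Each of its blocks (maximal connected pieces without a cut vertex) is a single chord or a convex polygon with some of its diagonals. A *ladder* is a diagram with an ordered partition $P_1|\dots|P_r$ of its set of blocks.

Let $\mathsf L$ be the chain complex spanned by ladders, graded by the number of chords and bars and oriented by an ordering of these. The boundary erases a bar, or a chord that is not itself a block. If a block falls apart, its pieces stay in the same $P_j$.

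A ladder determines a marked graph as follows.

- Take the planar dual of each block. The dual of a single chord is a loop.
- Identify the outer vertices of the duals of the blocks in $P_j$ to one vertex $v_j$.
- Join $v_j$ to $v_{j+1}$ by an edge for each bar, and put the leg at $v_r$.

Contracting the bars gives the planar dual of the diagram. The boundaries of its faces around the points $1,\dots,g$ define the marking. Deleting a chord contracts the dual edge, so this construction is a chain map.

Suppose a ladder has $b$ blocks and $r$ groups, and needs $\delta$ more diagonals to triangulate its polygons. Then its degree is $2g-1-\delta-(b-r)$. The boundary never lowers $b$.

In the graded complex for $b$, fix the vertex sets of the blocks. What remains is a tensor product of augmented chain complexes of spheres: the boundary of a dual associahedron for each polygon, and the boundary of a dual permutohedron for the ordered partitions. So the graded complex has homology only in the top degree $2g-1$.

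In particular, the subcomplex with $b\ge2$ has $H_{2g-2}=0$. The fundamental cycle of the quotient with $b=1$ therefore lifts to a cycle $z\in\mathsf L_{2g-1}$. Every triangulation of the full polygon has coefficient $\pm1$ in $z$. (For $g=1$, $z$ is the single chord.)

Ladders of degree $2g-1$ are words $B_1|\dots|B_b$ in triangulated blocks. Each block has an odd number of chords, of which we fix an ordering. Orient a word by reading its chords and bars from left to right, and write $z(B_1|\dots|B_b)$ for its coefficient.

Let $x_i$ be the chord $\{0,i\}$. A word gives a loop tree only if its diagram is a tree. The loop dual to a chord then has class $\pm\sum\mu_i$, summed over the points that this chord separates from $0$ in the tree. So $\Phi$ is nonzero only on words in $x_1,\dots,x_g$. On such a word our orientation is $o(T)$, and $\Phi$ equals $\lambda$. Extending $z(\cdot)$ linearly, we get
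$$\Phi(z)=z\big([\dots[x_1,x_2],\dots,x_g]\big).$$

Let $F_j$ be the fan with chords $x_1,\dots,x_j$ and $\{i,i+1\}$ for $1\le i<j$. Let $\alpha,\beta$ be words that together contain each of $x_{j+2},\dots,x_g$ once. Consider the ladder $\alpha|F_j\,x_{j+1}|\beta$, in which $F_j$ and $x_{j+1}$ share a group.

The only chord that joins these two blocks into one without a crossing is $\{j,j+1\}$. So this ladder occurs in the boundary of exactly three ladders, and $\partial z=0$ gives
$$z(\alpha|F_j|x_{j+1}|\beta)-z(\alpha|x_{j+1}|F_j|\beta)=\pm\,z(\alpha|F_{j+1}|\beta).$$
The minus sign on the left arises because both blocks are odd. The sign on the right depends only on $j$, because $\alpha|$ has an even number of chords and bars. Induction on $j$ gives $\Phi(z)=\pm z(F_g)=\pm1$. $\Box$

Let $V$ be the representation with $V(\Gamma)=H^1(\Gamma;k)$. Let $L$ be the trivial or the determinant representation.

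**4.4.2. Corollary.** *$H^{2g-1}(\mathsf U(g,1;L\otimes V^{\otimes j}))\ne0$ for infinitely many $j$.*

**Proof.** For any $M$ and $v\in M$, the finite sum $\Phi_v(\Gamma)=\sum_\mu\Phi(\Gamma,\mu)\,\mu_*v$ defines a cocycle in $\mathsf U(g,1;M)$. Evaluate it on $z$, using the markings to identify each $M(\Gamma)$ with $M$. The result is $\Theta v$, where
$$\Theta=\sum_\gamma\Phi(z\gamma)\,\gamma\ \in\ k[GL_g(\mathbb Z)]$$
and $\gamma$ acts on $z$ by changing the markings. The coefficient of $1$ in $\Theta$ is $\pm1$.

Up to the factor $\det\gamma$, the matrix coefficients of $L\otimes V^{\otimes j}$ span the homogeneous polynomials of degree $j$ in the entries of $\gamma^{-1}$. For any $j_0$, polynomials with no terms of degree below $j_0$ take arbitrary values on a finite set of nonzero matrices. So $\Theta$ acts nontrivially on $L\otimes V^{\otimes j}$ for some $j\ge j_0$, and then some $\Phi_v$ is not a coboundary. $\Box$

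The last step trades coefficients for legs. This idea is used in [TW], and the filtration below is a graph version of the resolution in [Ge].

**4.5. Proposition.** *For $g\ge1$, $A>0$ and all sufficiently large $N$,*
$$\dim H^{2g-2+N}(\mathsf U(g,N;L))\ge(N-2)!\,(\log N)^A.$$

**Proof.** Label the legs $0,\dots,r$, where $r=N-1$. Consider the parts of a graph of two kinds: a leg other than $0$, or a bridge together with a tree that it cuts off and that does not contain leg $0$. Call the maximal such parts *twigs*. Contracting the initial bridge of a twig raises the number of twigs, and all other contractions preserve it. So the cochains supported on graphs with at most $j$ twigs form a subcomplex $\mathcal F_j$.

The quotient $\mathcal F_j/\mathcal F_{j-1}$ is a direct sum over the partitions of $\{1,\dots,r\}$ into $j$ sets $B$. Each summand is $\mathsf Q_j\otimes\bigotimes_B\mathsf T_B$. Here $\mathsf T_B$ is the complex of twigs with legs $B$, and $\mathsf Q_j$ is built on graphs with legs $0,\dots,j$ whose twigs are single legs. By $(*)$, the cohomology of $\mathsf T_B$ has dimension $(|B|-1)!$ and lies in degree $|B|-1$.

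Take a graph of $\mathsf Q_j$, remove the legs $1,\dots,j$ and erase the bivalent vertices. This gives a graph $\Gamma$ with one leg. Let $\Gamma'$ be the corresponding space, with the leg an open ray. The graphs over $\Gamma$ index the cells of $(\Gamma')^j$: a cell records the vertex, edge or ray containing each point, and the order of the points along each edge and the ray, ties included.

Filter $\mathsf Q_j$ by the number of edges of $\Gamma$. The graded differential computes $H_c((\Gamma')^j)$, which is $H^1(\Gamma)^{\otimes j}$ placed in degree $j$. The next differential is induced by the contractions of $\Gamma$. The spectral sequence has a single row, so $H^{i+j}(\mathsf Q_j)\cong H^i(\mathsf U(g,1;L\otimes V^{\otimes j}))$. Therefore
$$H^{i+r}(\mathcal F_j/\mathcal F_{j-1})\cong H^i\big(\mathsf U(g,1;L\otimes V^{\otimes j})\big)^{\oplus c(r,j)},$$
where $c(r,j)$ is the number of permutations of $r$ letters with $j$ cycles.

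Put $q=2g-1+r=2g-2+N$. By Theorem 3.1 these quotients have no cohomology below degree $q$. So $H^q(\mathcal F_j)$ injects into $H^q(\mathsf U(g,N;L))$.

Choose $j>A+1$ as in Corollary 4.4.2. The exact sequence
$$H^q(\mathcal F_j)\to H^q(\mathcal F_j/\mathcal F_{j-1})\to H^{q+1}(\mathcal F_{j-1})$$
gives
$$\dim H^q(\mathcal F_j)\ \ge\ c(r,j)-C\sum_{i<j}c(r,i),$$
with $C$ independent of $r$. For fixed $i\ge1$ we have $c(r,i)\sim(r-1)!\,(\log r)^{i-1}/(i-1)!$ as $r\to\infty$. The first term dominates, and the claim follows. $\Box$

**4.6. Proof of Theorem 1.3(i) and (ii).** Part (i) follows from (1) and Propositions 4.1 and 4.5, with trivial coefficients. For $g\ge2$, by [CGP, Corollary 1.5], the space $H^i(\mathsf U(g,N;k))$ is dual to $\mathrm{Gr}^W_{6g-6+2N}H^{6g-6+2N-i}(\mathcal M_{g,N};k)$. Taking $i=2g-2+N$ gives (ii). $\Box$

In particular, for every $g\ge 2$ and all large $N$, the space $\mathcal M_{g,N}$ has nonzero top weight cohomology in its virtual cohomological dimension $4g-4+N$. For earlier computations of the undirected groups in genus one and two, see [CGP, C].

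&nbsp;

**5. The case of ordinary Lie bialgebras.** After a degree shift, the generators of $\mathsf{LieBi}_\infty$ are odd and symmetric in both inputs and outputs [Me1, §5]. A graph is then oriented by an ordering of its vertices. The exact sequence
$$0\to H_1(\Gamma)\to k^{\mathrm{Edge}(\Gamma)}\to k^{\mathrm{Vert}(\Gamma)}\to k\to0$$
identifies the genus $g$ part of $\mathsf{LieBi}_\infty^\circlearrowright(m,n)$ with a shift of $\mathsf D(g,m,n;\det)$. Theorem 3.1 and Propositions 4.1 and 4.5 cover these coefficients, and give the following.

**5.1. Corollary.** *In genus $g\ge1$, the cohomology of $\mathsf{LieBi}_\infty^\circlearrowright(m,n)$ has defect at most $g-1$, and at most $g-2$ if $m=n=0$. Its part of defect $g-1$ satisfies the lower bound of Theorem 1.3(i).*

The cocycle of 4.3 uses trivial coefficients, so we do not claim that the bound $g-2$ is sharp here.

&nbsp;
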